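\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\Spin{\operatorname{Spin}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\f{\mathfrak}

\begin{document}

\title{A short proof of the structure theorem for the co-index of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berndt, Olmos and Reggiani proved that a compact, simply connected, homogeneous
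Riemannian manifold with co-index of symmetry $k$ and no symmetric factor has a
transitive semisimple normal group of isometries of dimension at most
$k(k+1)/2$, and they described the case of equality. We give a short proof that
does not decompose the leaves of symmetry into irreducible factors and treats
the case of equality uniformly for all $k\geq3$. We then recover the
classification for $k\leq 3$.
\end{abstract}

\section{Introduction}

Let $M$ be a connected homogeneous Riemannian manifold, $I(M)$ its isometry
group and $\f K(M)$ its Lie algebra of Killing fields. A Killing field $X$ is a
\emph{transvection} at $q\in M$ if $(\nabla X)_q=0$. The values at $q$ of these
fields form a subspace $\f s_q$ of $T_qM$, and $M$ is a symmetric space precisely
when $\f s_q=T_qM$. In general $\f s$ is an $I(M)$-invariant distribution, the
\emph{distribution of symmetry} of Olmos, Reggiani and Tamaru \cite{ORT}. Its
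corank $k$ is the \emph{co-index of symmetry} of $M$.

The basic structure theorem for this invariant is due to Berndt, Olmos and
Reggiani \cite[Theorem 5.3]{BOR}. Suppose that $M$ is compact, simply connected
and has no symmetric de Rham factor. Then $k\geq2$, and $I(M)$ has a transitive
semisimple normal subgroup $G'$ with $2\dim(G')\leq k(k+1)$. Equality holds
exactly when $G'$ is covered by $\Spin(k+1)$, and if in addition $k\geq3$, then
$G'$ has isotropy of positive dimension. This theorem underlies the
classification for $k\leq 3$ in \cite{BOR} and the study of $k=4$ in
\cite{Reggiani}; see \cite{COR} for recent work on the subject. We know of no
proof other than the one in \cite{BOR}. Our aim is to give a simpler one. No
result of \cite{BOR} or \cite{ORT} is assumed.

Section 2 recalls three classical facts.

Section 3 treats transitivity and the dimension bound, for arbitrary strongly
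symmetric distributions as in \cite[Theorem 3.7]{BOR}. There, transitivity is
obtained by comparing several ideals with the irreducible factors of the
transvection algebra of a leaf, where flat factors and factors of group type
need care. We use one ideal instead, the centralizer of the Killing fields
tangent to the distribution. Proposition \ref{split} shows that its orbits always
define a parallel distribution. Some ingredients come from \cite{BOR}. The
Killing fields perpendicular to a leaf appear in \cite[Proposition 5.2]{BOR}
(compare \cite[Lemma 3.5]{ORT}), although they are not used there for
transitivity. Our dimension count is an infinitesimal form of
\cite[Lemma 3.3]{BOR}, and both proofs of transitivity use Facts \ref{facts}.

Section 4 completes the proof of the structure theorem, which is Theorem
\ref{mainco} below. In \cite{BOR} the assertion about the isotropy group
requires the determination of the full connected isometry group, the
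classification of the reductive decompositions of $\SO(k+1)/\SO(k)$, the bracket
formula of \cite{ORT}, and two further cases when $k=3$. We replace all of this
by the symmetries of two trilinear forms.

One clause of the original statement has to be adjusted. In
\cite[Theorems 3.7 and 5.3]{BOR} the semisimple Lie algebra of $G'$ is also said
to be complementary to the ideal of Killing fields tangent to the distribution.
Example \ref{su3} shows that this ideal may have no semisimple complement. We
prove that the Lie algebra of $G'$ is the semisimple part of every complementary
ideal, and that the bound holds for the whole complement. This gives the clause
whenever it can hold, in particular in the case of equality.

Sections 5 and 6 are applications. They give short derivations of the
classifications for $k=3$ and $k=2$ found in \cite[Theorems 6.7 and 7.1]{BOR}.

\section{Preliminaries}

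From now on $M$ is a compact connected Riemannian manifold of positive
dimension, $G$ is a connected transitive Lie subgroup of $I(M)$, and $p\in M$ is
fixed. We regard the Lie algebra $\f g$ of $G$ as a subalgebra of $\f K(M)$, with
the bracket of vector fields. For $\f a\subset\f g$ put
$\f a.q=\{X_q:X\in\f a\}$.

The inner product $(X,Y)=\int_M\langle X,Y\rangle$ on $\f g$ is
$\Ad(G)$-invariant. So $\f g$ is the direct sum of its centre and its simple
ideals, and each ideal is the sum of a central subspace and some simple ideals.
In particular, an ideal of an ideal is an ideal of $\f g$. If $\f a$ is an ideal,
then $q\mapsto\f a.q$ is a $G$-invariant integrable distribution. Hence an ideal
with $\f a.p=0$ is zero.

For Killing fields $Y$ and $Z$, the skew-symmetry of $\nabla Y$ and $\nabla Z$
gives
\begin{equation}\label{killing}
\langle\nabla_YY,Z\rangle=-\langle\nabla_ZY,Y\rangle=\langle[Y,Z],Y\rangle .
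\end{equation}
A distribution is \emph{autoparallel} if its sections are closed under $\nabla$,
that is, if it is integrable with totally geodesic leaves.

\begin{facts}\label{facts}
\begin{enumerate}[\upshape (a)]
\item If a distribution and its orthogonal complement are autoparallel, then
both are parallel. If $M$ is simply connected, they define a decomposition of
$M$ as a Riemannian product.
\item If $M$ is simply connected and a subalgebra $\f a$ of $\f K(M)$ is
transitive, then $[\f a,\f a]$ is transitive.
\item Let $L$ be a complete connected locally symmetric space, $q\in L$, and
$\f p$ a space of transvections of $L$ at $q$ with $\f p.q=T_qL$. Then every
bounded Killing field of $L$ lies in $\f p+[\f p,\f p]$.
\end{enumerate}
\end{facts}

The first part of (a) holds because $\nabla$ is metric, and the second is de
Rham's theorem. For (b) see \cite[p.~94]{Onishchik}, or argue as follows. If
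$[\f a,\f a]$ were not transitive, some non-zero linear form on $\f a$ would
vanish on $[\f a,\f a]$ and on the isotropy algebra. It would define an invariant
closed $1$-form without zeros, whereas the differential of a function on $M$ has
a zero. For (c), lift to the universal cover $\mathbb R^m\times N$, where $N$ is
symmetric without flat factor. A Killing field is a sum of Killing fields of the
two factors. On $\mathbb R^m$ the bounded ones are constant, and $\f K(N)$ is
spanned by the transvections at a point and their brackets
\cite[Chapter V, Theorem 4.1]{Helgason}.

\section{Strongly symmetric distributions}

\begin{defin}
A $G$-invariant distribution $\mathcal D$ is \emph{strongly symmetric} if for
all $q\in M$ and $v\in\mathcal D_q$ there is $X\in\f g$ with $X_q=v$ and
$\nabla_wX=0$ for all $w\in\mathcal D_q$.
\end{defin}

Clearly every $G$-invariant subdistribution of $\mathcal D$ inherits this
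property. If $X$ is as in the definition and $W$ is a section of $\mathcal D$,
then $\nabla_vW=[X,W]_q\in\mathcal D_q$. So $\mathcal D$ is autoparallel, and our
definition agrees with \cite[Definition 3.2]{BOR}.

Let $L$ be the leaf of $\mathcal D$ through $p$, and put
\[
\f l=\{X\in\f g:X_p\in\mathcal D_p\},\qquad
\f m=\{X\in\f g:X_q\perp\mathcal D_q\text{ for all }q\in L\}.
\]
The flow of $X\in\f l$ permutes the leaves and moves $p$ inside $L$, so it
preserves $L$. Thus $\f l$ is the subalgebra of fields tangent to $L$.

\begin{lem}\label{leaf}
The leaf $L$ is locally symmetric, $\f g=\f l+\f m$, and
$[\f l,\f m]\subset\f m$.
\end{lem}

\begin{proof}
For $q\in L$, the fields $X$ in the definition restrict to transvections of $L$
at $q$. So the curvature tensor of $L$ satisfies
$\nabla_vR=(\mathcal L_XR)_q=0$. Also, $L$ is complete because $M$ is.

Let $Y\in\f g$. As $L$ is totally geodesic, the tangential part of $Y_{\vert L}$
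is a bounded Killing field of $L$. By Facts \ref{facts}(c) it equals
$Z_{\vert L}$ for some $Z\in\f l$, and then $Y-Z\in\f m$. Finally, the elements
of $G$ preserving $L$ preserve $\f m$.
\end{proof}

Let $\f n$ be the ideal of all $X\in\f g$ that are everywhere tangent to
$\mathcal D$. Its centralizer $\f c$ in $\f g$ is an ideal too. Define
$\mathcal N_q=\f n.q$ and $\mathcal C_q=\f c.q$.

\begin{prop}\label{split}
The distribution $\mathcal C^\perp$ is parallel and contained in $\mathcal D$.
\end{prop}

\begin{proof}
Since $\mathcal N\subset\mathcal D$ is strongly symmetric, we may form $\f l$ and
$\f m$ for $\mathcal N$ in place of $\mathcal D$. As $\f n\subset\f l$, Lemma
\ref{leaf} gives
\[
\f m.p=\mathcal N_p^\perp,\qquad[\f n,\f m]\subset\f n\cap\f m .
\]
So $\f n\cap\f m$ is an ideal of $\f n$, hence of $\f g$. Its values at $p$ lie
in $\mathcal N_p\cap\mathcal N_p^\perp$, so it is zero. Therefore
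$\f m\subset\f c$ and $\mathcal N^\perp\subset\mathcal C$.

It follows that $\mathcal C^\perp\subset\mathcal N\subset\mathcal D$. Thus
$\mathcal C^\perp$ is strongly symmetric, and so autoparallel. For $Y\in\f c$,
equation \eqref{killing} shows that $\nabla_YY$ lies in
$\mathcal N^\perp\subset\mathcal C$. So the leaves of $\mathcal C$ have vanishing
second fundamental form, and Facts \ref{facts}(a) applies.
\end{proof}

We return to the subalgebra $\f l$ defined by $\mathcal D$. Let $k$ be the
corank of $\mathcal D$, let $\f a$ be an ideal complementary to $\f n$, and put
$\f b=\f a\cap\f l$. Let $V$ be the orthogonal complement of $\f b$ in $\f a$ with
respect to $(\cdot,\cdot)$. Since $\f n\subset\f l$, we have $\dim(V)=k$.

\begin{lem}\label{bound}
The representation $\ad:\f b\to\so(V)$ is injective, and so
$2\dim(\f a)\leq k(k+1)$. If equality holds, $k\geq2$ and $\f a$ is semisimple,
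then it is bijective and $(\f a,\f b)\simeq(\so(k+1),\so(k))$.
\end{lem}

\begin{proof}
The kernel is normalized by $\f b$ and centralized by $V$, so it is an ideal of
$\f a$ and of $\f g$. Being tangent to $\mathcal D$ at $p$, it is tangent to
$\mathcal D$ everywhere. Hence it lies in $\f a\cap\f n=0$, and
$\dim(\f a)\leq k+k(k-1)/2$.

Under the further assumptions $\f b$ maps onto $\so(V)$, which annihilates no
non-zero vector. So $\f b$ is its own normalizer, and it generates a closed
connected subgroup $B$ of the compact simply connected group $A$ with Lie algebra
$\f a$. The normal homogeneous space $A/B$ is compact and simply connected. Its
curvature is constant, since $B$ acts on $V$ as $\SO(V)$. It is therefore a round
$k$-sphere. As $\f a$ acts faithfully on it, $\f a\simeq\so(k+1)$ by dimension,
and $\f b$ is an isotropy algebra.
\end{proof}

Let $\f g'$ be the sum of the simple ideals of $\f g$ not contained in $\f n$,
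and $G'$ the corresponding connected semisimple normal subgroup of $G$.

\begin{thm}\label{main}
Let $M$ be simply connected and let $\mathcal D$ be a strongly symmetric
distribution of corank $k$. Suppose that no symmetric Riemannian factor of $M$ is
tangent to $\mathcal D$.
\begin{enumerate}[\upshape (i)]
\item The group $G'$ is transitive on $M$.
\item Every ideal $\f a$ complementary to $\f n$ satisfies $[\f a,\f a]=\f g'$
and $2\dim(\f a)\leq k(k+1)$. In particular $2\dim(G')\leq k(k+1)$ and $k\geq2$.
\item We have $2\dim(G')=k(k+1)$ if and only if $\Spin(k+1)$ is the universal
cover of $G'$. In this case $\f g=\f g'\oplus\f n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{split}, $\mathcal C^\perp$ defines a Riemannian factor
tangent to $\mathcal D$. This factor is symmetric by Lemma \ref{leaf}, applied to
$\mathcal C^\perp$. So $\mathcal C^\perp=0$ and $\f c$ is transitive. Both $\f c$
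and $\f a$ are sums of $\f g'$ and a central subspace, whence
$[\f c,\f c]=[\f a,\f a]=\f g'$. Now Facts \ref{facts}(b) gives (i). In
particular $\dim(\f g')\geq3$, and Lemma \ref{bound} gives (ii). If
$2\dim(G')=k(k+1)$, then $\f a=\f g'$, and $\f g'\simeq\so(k+1)$ by the same
lemma. The converse is clear.
\end{proof}

\section{The structure theorem}

Now let $G$ be the identity component of $I(M)$, so that $\f g=\f K(M)$, and let
$\mathcal D=\f s$. This distribution is strongly symmetric by its definition.
The ideal $\f n$ is the one denoted by $\f K(M)^{\f s}$ in \cite{BOR}.

\begin{thm}\label{mainco}
Let $M$ be a compact, simply connected, homogeneous Riemannian manifold without
symmetric de Rham factor, and let $k$ be its co-index of symmetry. Then $k\geq2$,
and $G'$ is a transitive semisimple normal subgroup of $I(M)$ with
\[
2\dim(G')\leq k(k+1).
\]
Its Lie algebra $\f g'$ is the semisimple part of every ideal complementary to
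$\f n$. Equality holds if and only if $\Spin(k+1)$ is the universal cover of
$G'$, and then $\f K(M)=\f g'\oplus\f n$. If equality holds and $k\geq3$, the
isotropy groups of $G'$ have positive dimension.
\end{thm}

\begin{proof}
Every isometry preserves $\f s$, hence $\f n$ and $\f g'$. So $G'$ is normal in
$I(M)$, and Theorem \ref{main} leaves only the last assertion to be proved.

Suppose that equality holds, $k\geq3$, and the isotropy is discrete. We identify
$\f g'$ with $T_pM$ by evaluation. For $y,z\in\f g'$, the symbols
$\langle y,z\rangle$ and $\nabla_yz\in\f g'$ will denote values at $p$. By Lemma
\ref{bound} we have $\f g'=\f b\oplus V$, where $\f b\simeq\so(V)$ corresponds to
$\f s_p$.

\emph{Step 1: $\nabla_xy=\frac12[x,y]$ for all $x\in\f b$ and $y\in\f g'$.}
Let $X$ be the transvection at $p$ with value $x$. Since $X\in\f l=\f b\oplus\f n$,
we can write its $\f b$-component as $\frac12x+Sx$, where $S:\f b\to\f b$ is
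linear. As $(\nabla X)_p=0$ and $[\f n,\f g']=0$,
\[
\nabla_xy=[X,y]=\tfrac12[x,y]+[Sx,y].
\]
For $x,y\in\f b$, the identity $\nabla_xy-\nabla_yx=[x,y]$ becomes
$[Sx,y]=[Sy,x]$. So the trilinear form $([Sx,y],z)$ on $\f b$ is symmetric in
$x,y$ and skew-symmetric in $y,z$. Such a form is zero, as in the usual proof that
the Levi-Civita connection is unique. Hence $Sx$ lies in the centre of
$\f b\simeq\so(k)$, which is trivial for $k\geq3$.

\emph{Step 2: the metric is bi-invariant.}
Consider on $\f g'$ the standard tensor (see \cite[Chapter X, \S3]{KN})
\[
U(y,z,w)=\langle\nabla_yz-\tfrac12[y,z],w\rangle .
\]
It is symmetric in $y,z$, and by \eqref{killing} it is determined by
\begin{equation}\label{U}
U(y,y,w)=\langle[y,w],y\rangle .
\end{equation}
In particular $U(y,y,y)=0$, so the cyclic sum of $U$ is zero. By Step 1, $U$
vanishes when its first or second argument is in $\f b$. Hence it also vanishes
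when the third one is.

By \eqref{U}, this means that $\ad(\f b)$ is skew-symmetric for
$\langle\cdot,\cdot\rangle$. The automorphisms $e^{\ad x}$, $x\in\f b$, therefore
preserve $\langle\cdot,\cdot\rangle$, and so they preserve $U$. They generate
$\SO(V)$ on $V$. Given $y,w\in V$, the rotation by $\pi$ in a plane containing
them yields $U(y,y,w)=-U(y,y,w)$. Thus $U=0$, and \eqref{U} says that
$\langle\cdot,\cdot\rangle$ is $\ad(\f g')$-invariant.

The orbit map $G'\to M$ is a covering, hence a diffeomorphism. So $M$ is a Lie
group with a bi-invariant metric. It is then symmetric, contrary to the
hypothesis.
\end{proof}

The proof of the structure theorem is now complete. For the rest of the paper we
need a test for transvections. By the Koszul formula for Killing fields, a
Killing field $X$ is a transvection at $p$ if and only if
\begin{equation}\label{test}
\langle[Y,Z],X\rangle_p=\langle[X,Y],Z\rangle_p-\langle[X,Z],Y\rangle_p
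\end{equation}
for all $Y,Z$ in some set of Killing fields whose values span $T_pM$. We first
use it to show that $\f n$ need not have a semisimple complement.

\begin{exa}\label{su3}
Write $\su(3)=\f t\oplus\f r_1\oplus\f r_2\oplus\f r_3$, where $\f t$ is a maximal
abelian subalgebra and the $\f r_i$ are the real root planes of roots with
$\alpha_1+\alpha_2+\alpha_3=0$. Multiply an $\Ad$-invariant inner product by
$a_i$ on $\f r_i$, where $1<a_1<a_2<a_3$, and give $M=\SU(3)$ the resulting
left-invariant metric.

For a left-invariant metric on a compact connected simple Lie group, every
element of the connected isometry group is a product of a left and a right
translation \cite{OT}. Here the right translation by $g$ is isometric if
$g\in\exp(\f t)$, and only if $\Ad(g)\f t=\f t$. So $\f K(M)=\su(3)\oplus\f z$,
where the centre $\f z$ consists of the left-invariant fields with value in $\f t$
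at $e$. There is only one simple ideal, so $M$ is irreducible by Facts
\ref{facts}(b).

The Killing fields with value $x\in\f t$ at $e$ are the fields $X=u+W$ with
$u\in\f t\subset\su(3)$, $W\in\f z$ and $W_e=x-u$. Take $Y,Z$ in the summands of
$\su(3)$. Then \eqref{test} is trivial unless both lie in the same $\f r_i$, and
there it reads $\alpha_i(x)=2a_i\alpha_i(u)$. These three equations can be solved
for $u$ exactly when $\sum\alpha_i(x)/a_i=0$. So $\f s_e\cap\f t$ is a line. Hence
$M$ is not symmetric, $\f s\neq0$ and $\f z\not\subset\f n$. Thus $M$ satisfies
the hypotheses of Theorem \ref{mainco}, but $\f K(M)/\f n$ is not semisimple.
\end{exa}

\section{Classification for co-index of symmetry 3}

Identify $\so(3)$ with $\mathbb R^3$ under the cross product, with standard basis
$e_1,e_2,e_3$. In $\so(4)=\so(3)\oplus\so(3)$ put $d_i=(e_i,e_i)$ and
$m_i=(\lambda e_i,-e_i)$, where $\lambda\neq-1$. For cyclic $(i,j,l)$ we have
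\[
[d_i,d_j]=d_l,\quad[d_i,m_j]=[m_i,d_j]=m_l,\quad
[m_i,m_j]=\lambda d_l+(\lambda-1)m_l .
\]
Consider $\SO(4)/\SO(2)$, with isotropy algebra $\mathbb Rd_1$ at $p$. For
$0<\lambda\leq1$ and $0<s<2$, let $\langle\cdot,\cdot\rangle_{(\lambda,s)}$ be the
invariant metric for which $d_2,d_3,m_1,m_2,m_3$ are orthogonal at $p$, with
squared lengths $2$, $2$, $\lambda s$, $\lambda(2-s)$, $\lambda(2-s)$. Up to a
constant factor these are the metrics of \cite[Section 6]{BOR}.

\begin{thm}
An irreducible, compact, simply connected, homogeneous Riemannian manifold of
dimension greater than $3$ has co-index of symmetry $3$ if and only if it is
homothetic to $(\SO(4)/\SO(2),\langle\cdot,\cdot\rangle_{(\lambda,s)})$ with
$s\neq\lambda+1$. The pair $(\lambda,s)$ is unique. For $s=\lambda+1$ the metric
is homothetic to $S^2_\rho\times S^3_1$, where $\rho^2=(1-\lambda)/(2\lambda)$.
\end{thm}

\begin{proof}
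Let $k=3$. The compact semisimple algebra $\f g'$ has dimension between $4$ and
$6$, so equality holds in Theorem \ref{mainco}. By Lemma \ref{bound} we may take
$\f g'=\so(4)$, with $\f b$ spanned by the $d_i$. The isotropy algebra of $\f g'$
is a non-zero proper subalgebra of $\f b$, say $\mathbb Rd_1$. So
$M=\SO(4)/\SO(2)$. Now $d_1$ rotates the plane $\f s_p=\f b.p$ and acts trivially
on its subspace $\f n.p$. Hence $\f n=0$ and $\f K(M)=\so(4)$. The transvections at
$p$ form an $\ad(d_1)$-invariant plane in $\f b$, so they are spanned by $d_2$ and
$d_3$.

By Lemma \ref{leaf} and the simplicity of $\f b$, the space $\f m$ is a
$\f b$-invariant complement of $\f b$. By Schur's lemma, after interchanging the
two ideals if necessary, it is spanned by the $m_i$ for some
$\lambda\in(-1,1]$. By invariance under the isotropy group,
$d_2,d_3,m_1,m_2,m_3$ are orthogonal at $p$, and after rescaling their squared
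lengths are $2,2,\sigma,\tau,\tau$. For any metric of this form, apply
\eqref{test} to $X=d_3$ and pairs of these five fields. All terms vanish except
for the pair $m_1,m_2$, which gives
\[
2\lambda=\sigma+\tau .
\]
So $\lambda>0$ and the metric belongs to our family. The geometry determines
$\f m$ and $\mathbb Rd_1$, hence $\lambda$ and $\sigma/\tau=s/(2-s)$.

Conversely, for every metric of the family this computation shows that $d_3$ is a
transvection at $p$, and then so is $d_2$ by isotropy. Since $\f b$ is a maximal
subalgebra of $\so(4)$, either $k=3$ or $M$ is symmetric. In the second case $M$
is reducible, because $\pi_2(M)=\mathbb Z$, while the only irreducible candidates,
$S^5$ and $\SU(3)/\SO(3)$, have finite $\pi_2$. It remains to decide when $M$ is
reducible.

If it is, then $M=M^2\times M^3$, as there is no one-dimensional factor. One of
the simple ideals of $\so(4)$ acts trivially on $M^2$. Both act locally freely on
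$M$, so this ideal identifies $M^3$ with $\Spin(3)$, and the other one acts
non-trivially on $M^3$, by right translations. The metric of $M^3$ is thus
bi-invariant. Consequently either the three fields $d_i+m_i$ or the three fields
$\lambda d_i-m_i$ have equal lengths at $p$. The first alternative gives
$s=1+1/\lambda\geq2$, which is excluded. The second gives $s=\lambda+1$.

Finally let $s=\lambda+1$, so that $\lambda<1$. As in \cite[Example 6.4]{BOR}, let
pairs of unit quaternions act on
$S^2_\rho\times S^3_1\subset\operatorname{Im}\mathbb H\times\mathbb H$ by
$(g,h)(a,b)=(gag^{-1},gbh^{-1})$. Put
$(e_1,e_2,e_3)=\frac12(\mathbf i,\mathbf j,\mathbf k)$. At the point
$(\rho\mathbf i,\mathbf i)$ the elements $d_1,d_2,m_1,m_2$ induce the vectors
\[
0,\qquad-(\rho\mathbf k,\mathbf k),\qquad\bigl(0,-\tfrac{1+\lambda}2\bigr),\qquad
\bigl(-\lambda\rho\mathbf k,\tfrac{1-\lambda}2\mathbf k\bigr).
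\]
For $\rho^2=(1-\lambda)/(2\lambda)$ the product metric is therefore
$\frac{1+\lambda}{4\lambda}\langle\cdot,\cdot\rangle_{(\lambda,\lambda+1)}$.
\end{proof}

\section{Classification for co-index of symmetry 2}

Up to an automorphism, a left-invariant metric on $\Spin(3)$ makes $e_1,e_2,e_3$
orthogonal at the identity $p$. We describe it by the triple $(a_1,a_2,a_3)$ of
their squared lengths. It is irreducible, as there is no one-dimensional factor.
It is symmetric only if it has constant curvature, which happens exactly when
$a_1=a_2=a_3$ (see \cite[Section 4]{Milnor}).

\begin{thm}
An irreducible, compact, simply connected, homogeneous Riemannian manifold of
dimension greater than $2$ has co-index of symmetry $2$ if and only if it is
homothetic to $\Spin(3)$ with one of the metrics $(2,s,2-s)$, $0<s<1$, or
$(2,t,t)$, $0<t\neq2$. No two of these are homothetic.
\end{thm}

\begin{proof}
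If $k=2$, Theorem \ref{mainco} gives $\f g'=\so(3)$, and $M$ is $\Spin(3)$ with a
metric $(a_1,a_2,a_3)$. Since the geometry determines $\f g'$, the homothety class
determines this triple up to order and scale. If two of the $a_i$ agree, we are
in the second family. Otherwise no non-zero derivation of $\f g'$ is
skew-symmetric. The isotropy algebra of $\f K(M)$ acts faithfully on
$\f g'\simeq T_pM$ by skew-symmetric derivations, so $\f K(M)=\f g'$. There is
then a transvection $X=\sum x_ie_i$ with, say, $x_1\neq0$. Equation \eqref{test}
for the pair $e_2,e_3$ gives $a_1=a_2+a_3$, which is the first family.

Conversely, \eqref{test} shows that $e_1$ is a transvection for the first family.
For the second, conjugation by $\exp(\mathbb Re_1)$ is isometric. It provides a
Killing field $W$ with $W_p=0$ and $[W,\cdot\,]=[e_1,\cdot\,]$ on $\so(3)$, and
$e_1+(1/t-1)W$ satisfies \eqref{test}. So $k\leq2$ in both cases, and $k=2$ by
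Theorem \ref{mainco}.
\end{proof}

\end{document}
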